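\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Trp}{{\rm Tr}'}

\begin{document}

\title{Upper Limits on Gamma-Ray Lines From Dark Matter and Their Implications for New Charged Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Estimates based on a few representative diagrams suggest that a bright gamma-ray line requires large couplings and charged particles not much heavier than the dark matter. In this article, we replace these estimates with an inequality. For Majorana or Dirac dark matter in any renormalizable theory whose charged loop particles are heavier than the dark matter (or are massless fermions), we bound the one-loop cross section to $\gamma\gamma$ in terms of the couplings and the lightest heavy mass. The bound allows any number of species, any mass splittings and any CP phases, and it is optimal for each class of scalar and fermion loops. We obtain a similar bound for scalar dark matter. Partial-wave unitarity then removes the Yukawa and quartic couplings. For example, if a 130 GeV line with $\sigma v=2\times10^{-27}$ cm$^3$/s arises from loops of massive fermions and scalars with at most unit charge, coupled directly to fermionic dark matter, one of them must be lighter than 251 GeV, however many there are.
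\end{abstract}

\maketitle

\section{Introduction}

A gamma-ray line is among the cleanest signals that annihilating dark matter could produce. Because the photons must be emitted from a loop of charged particles, the brightness of a line also carries information about those particles. Following reports of a feature at 130 GeV~\cite{line}, Buckley and Hooper~\cite{BH} estimated the largest cross section available from three types of diagrams, each with a single mass in the loop. They concluded that $\sigma v_{\gamma\gamma}\sim2\times10^{-27}$ cm$^3$/s calls for couplings $g\gtrsim1$--3 and charged particles of roughly 130--200 GeV, unless there is a favorable resonance or a cascade decay. That feature did not persist~\cite{fermi}. Searches continue, however~\cite{hess}, and the same question arises for every new candidate (see, for example, Ref.~\cite{profumo}).

The amplitudes themselves are well studied. They were calculated for neutralinos in Refs.~\cite{BU,BGP}, and for general CP-conserving renormalizable models by Garcia-Cely and Rivera~\cite{GR}. Tulin {\it et al.}~\cite{TYZ} explored unequal loop masses numerically in a particular model. The known model-independent inequalities are {\it lower} limits, which apply when the charged particles are light enough to be produced on shell~\cite{AACK,Asano}. Perturbative unitarity has been used to limit the masses of charged mediators, but in combination with the relic abundance~\cite{portal}. We are not aware of a general upper limit on the line in terms of the charged spectrum. The exact amplitudes involve cancellations among dilogarithms, and leave open whether split masses, complex couplings or additional species could do much better than the examples of Ref.~\cite{BH}.

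In this article, we derive such a limit. The CP-conserving amplitudes that appear along the way are known. What is new is a set of inequalities among the loop functions, valid for all masses, and the resulting bounds on the cross section and on the lightest charged mass. We state the limit in Sec.~\ref{limit}, prove it in Secs.~\ref{loops} and~\ref{diagrams}, and combine it with unitarity in Secs.~\ref{unitarity} and~\ref{masses}.

\section{An Upper Limit on Annihilations to Gamma-Ray Lines}
\label{limit}

We consider a neutral particle, $X$, of mass $m$, annihilating at rest in a renormalizable theory. The loops contain Dirac fermions $F$, scalars $S$ and gauge bosons $V$, with charges $Q$. We assume that each of them has a mass of at least $M>m$, and define $x=m/M$ (with $x=1$ understood as a limit). We also allow massless fermions, provided that their partner in any box diagram is heavy.

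As in Ref.~\cite{GR}, we use the background-field Feynman gauge for charged vectors and the Landau gauge for neutral ones. Photon vertices are then diagonal, and Goldstone bosons are counted among the scalars. A transverse neutral vector cannot couple to the spin-0 initial state. Every one-loop diagram therefore has both $X$ particles attached to the charged loop, either directly or through neutral scalars $\phi_r$ of mass $m_r\neq2m$. The relevant interactions of a Majorana fermion and of a real scalar are, respectively:
\begin{align}
-\mathcal{L}&\supset\sum\Big\{\bar X\big[S^*(y_LP_L+y_RP_R)+\slashed V^*(g_LP_L+g_RP_R)\big]F+{\rm h.c.}\Big\}+\frac i2\sum_r\eta_r\phi_r\bar X\gamma_5X,\\
-\mathcal{L}&\supset\sum_{ij}\Big[X\bar F_i(y_{ij}P_L+y_{ji}^*P_R)F_j+\big(\mu_{ij}X+\tfrac12\lambda_{ij}X^2\big)S_i^*S_j\Big]+m\sum_r\eta_r\phi_rX^2.
\end{align}
The coupling $\phi\bar XX$ does not contribute at rest. For scalar dark matter only, we assume that no charged vector appears in the loop. A mediator couples to a fermion through $-\mathcal L\supset\phi_r\bar F(y_rP_L+y_r^*P_R)F$, and shifts the squared mass of a boson by $\mu_r\phi_r$. For each charged particle, we define
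\begin{equation}
\hat y=\sum_r\frac{m^2\eta_ry_r}{m_r^2-4m^2},\qquad \hat\mu=\sum_r\frac{m\,\eta_r\mu_r}{m_r^2-4m^2}.
\end{equation}

Our main result is that the one-loop cross section obeys
\begin{equation}
\sigma v_{\gamma\gamma}\le\frac{n_X\alpha^2}{64\pi^3m^2}\Big[\sum K\,\Phi(x)\Big]^2\approx1.85\times10^{-29}\,{\rm cm^3/s}\times n_X\bigg(\frac{130\,{\rm GeV}}{m}\bigg)^2\Big[\sum K\,\Phi(x)\Big]^2,
\label{main}
\end{equation}
where $n_X=1$ for a Majorana fermion and $n_X=2$ for a real scalar. The sum runs over the rows of Table~\ref{tab}, whose entries are built from the functions
\begin{gather}
f=\arcsin^2x,\qquad t=\frac f{x^2}-1,\qquad \ell=\frac{{\rm Li}_2(x^2)-{\rm Li}_2(-x^2)}2,\qquad h=2\arcsin^2\frac x2+2\,{\rm arcsinh}^2\frac x2,\nonumber\\
\kappa=\frac2x\Big[\sqrt{4+x^2}\,{\rm arcsinh}\frac x2-\sqrt{4-x^2}\,\arcsin\frac x2\Big],\label{functions}\\
c_0=f-h,\qquad b_0=\frac{c_0}{x^2}-\frac{h-\kappa}2,\qquad C_0=2c_0+x^2\kappa.\nonumber
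\end{gather}

\begin{table}[t]
\begin{tabular}{l|l|c|c|c}
\hline\hline
Dark matter & Diagram & $K$ & $\Phi(x)$ & Optimal\\
\hline
Majorana & $FS$ box & $\sum Q^2(|y_L|^2+|y_R|^2)$ & $b_0+c_0/x$ & yes\\
 & $FS$ box, massless $F$ & $\sum Q^2(|y_L|^2+|y_R|^2)$ & $\ell$ & yes\\
 & $FV$ box & $\sum Q^2(|g_L|^2+|g_R|^2)$ & $4c_0+4(C_0+c_0)/x$ & \\
 & $FV$ box, massless $F$ & $\sum Q^2(|g_L|^2+|g_R|^2)$ & $4f-2\ell$ & \\
 & Mediator, $V$ loop & $\sum Q^2|\hat\mu|$ & $8f-3t$ & \\
\hline
Either & Mediator, $F$ loop & $\sum Q^2|\hat y|$ & $4f/x$ & yes\\
 & Mediator, $S$ loop & $\sum Q^2|\hat\mu|$ & $t$ & yes\\
\hline
Scalar & Contact & $\frac12\sum Q^2|\lambda_{ii}|$ & $t$ & yes\\
 & $SS$ box & $\sum Q^2|\mu_{ij}|^2/m^2$ & $b_0$ & yes\\
 & $FF$ box & $\sum Q^2|y_{ij}|^2$ & $(6c_0+2C_0)/x^2$ & within 5/2\\
\hline\hline
\end{tabular}
\caption{The terms in Eq.~(\ref{main}). Each $K$ is summed over all particles (or pairs) of the given type, including colors. A row is optimal if Eq.~(\ref{main}) can be an equality, for every $x$, when that row alone is present. We make no such claim for the vector loops.}
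\label{tab}
\end{table}

The same limit applies to Dirac or complex scalar dark matter. Writing $X=(X_1+iX_2)/\sqrt2$, the spin-0 $X\bar X$ amplitude is the average of those for $X_1X_1$ and $X_2X_2$, while the spin-1 state cannot yield two photons. One simply averages each $K$ over the two components.

\section{The Loop Functions}
\label{loops}

\subsection{Reduction to Three Integrals}

Each $X$ carries momentum $p=(m,\vec0)$, and the photons, with momenta $k_{1,2}$, have equal helicities. We choose polarizations orthogonal to all external momenta, with $\vec\epsilon_1\cdot\vec\epsilon_2=1$, and treat the photons as a background field $A_\mu$. Let $P_\mu=i\partial_\mu$, $\Pi=P-eQA$ and $\G_i=(M_i^2-\Pi^2)^{-1}$, and let $E$ be the plane wave of an incoming $X$. We write $\Trp$ for the part of $-i\,{\rm Tr}$ that is bilinear in the two polarizations, with the momentum-conserving delta function removed.

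Following the worldline method~\cite{worldline}, we represent a loop of total Schwinger time $T$ as a circle of unit length. The $X$ vertices sit at $0$ and $a$, and the photons at $u$ and $v$. Line 1, of mass $M_1$, is the arc $(0,a)$, and line 2 is the remainder. The momentum integral gives $e^{-T\Delta}/16\pi^2T^2$, where
\begin{equation}
\Delta(u,v)=\omega+m^2\big[G(a)+2G(u-v)-G(u)-G(u-a)-G(v)-G(v-a)\big],
\end{equation}
with $\omega=aM_1^2+(1-a)M_2^2$ and $G(u)=|u|(1-|u|)$. Since $0\le G\le1/4$, we have $\Delta\ge M^2-m^2>0$.

Single-photon vertices involve only the transverse loop momentum, so a pair of them gives $4e^2Q^2(\epsilon_1\cdot q)(\epsilon_2\cdot q)\to2e^2Q^2/T$. The two-photon vertex gives $-2e^2Q^2$. The photons thus contribute
\begin{equation}
-2e^2Q^2T\int du\,dv\,\big[e^{-T\Delta(u,u)}-e^{-T\Delta(u,v)}\big].
\label{weight}
\end{equation}
We define
\begin{gather}
b_{12}=m^2\int_0^1\!da\int_0^a\!du\int_0^1\!dv\,\bigg[\frac1{\Delta(u,u)}-\frac1{\Delta(u,v)}\bigg],\qquad B=b_{12}+b_{21},\label{bdef}\\
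c_{12}=m^4\int_0^1\!da\int_0^a\!\!\int_0^a\frac{du\,dv}{\Delta(u,v)^2},\qquad C=m^4\int_0^1\!da\int_0^1\!\!\int_0^1\frac{du\,dv}{\Delta(u,v)^2}\equiv c_{12}+c_{21}+2c_\times.
\end{gather}
Setting $a=1$ gives the familiar triangle integrals, $\int du\,dv\ln[\Delta(u,v)/\Delta(u,u)]=t_1$ and $m^2\int du\,dv/\Delta=f_1$, where a subscript $i$ denotes evaluation at $x=m/M_i$. With $N=\alpha Q^2/2\pi$, integration over $T$ yields
\begin{equation}
\Trp[\G_1E^2]=-Nt_1,\qquad m^2\Trp[\G_1E\G_2E]=-NB,\qquad m\Trp[P^0\G_1E\G_2E]=-m\Trp[\G_1P^0E\G_2E]=Nb_{12}.
\label{traces}
\end{equation}
In the last relation, the first equality follows from transposing the trace, which reverses $P$ and $Q$. Each side is then half of the trace containing $[P^0,\G_1]$. This commutator multiplies a diagram by $-m$ times the number of photons on line 1, which restricts $u$ to that line in Eq.~(\ref{weight}) and supplies a factor of $-2m$.

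Particles with spin can be reduced to the same integrals, because two photons of equal helicity form a self-dual field. In $M_i^2-\slashed\Pi^2=M_i^2-\Pi^2+\Sigma$, the magnetic moment term $\Sigma$ then acts on only one chirality, which we take to be $L$. (For the opposite helicity, exchange $L$ and $R$.) Writing $\G^s=(M_i^2-\Pi^2+\Sigma)^{-1}$ on this two-component space, the blocks of the propagator $\mathcal S=(M_i-\slashed\Pi)^{-1}$ are~\cite{BCCL}:
\begin{equation}
\mathcal S_{LL}=M_i\G^s,\qquad\mathcal S_{RR}=M_i\G,\qquad\mathcal S_{LR}=\slashed\Pi\G=\G^s\slashed\Pi,\qquad\mathcal S_{RL}=\G\slashed\Pi=\slashed\Pi\G^s.
\label{blocks}
\end{equation}
A single $\Sigma$ is traceless, while two give $e^2Q^2\,{\rm tr}(\slashed k_1\slashed\epsilon_1\slashed k_2\slashed\epsilon_2)=8e^2Q^2m^2$. Including the spinor trace, we therefore have
\begin{equation}
\Trp[\G_1^sE^2]=N(4f_1-2t_1),\qquad m^2\Trp[\G_1^sE\G_2E]=N(4c_{12}-2B),\qquad m^2\Trp[\G_1^sE\G_2^sE]=N(4C-2B).
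\label{spintraces}
\end{equation}

\subsection{Inequalities}

Let $b_0$, $c_0$ and $C_0$ be the values of $b_{12}$, $c_{12}$ and $C$ at $M_1=M_2=M$; we verify below that they are given by Eq.~(\ref{functions}). We now show that for all $M_1,M_2\ge M>m$,
\begin{gather}
0\le b_{12}\le b_0,\label{i1}\\
b_{12}\le c_{12},\label{i2}\\
c_{12}\le c_0\,\frac{M^4}{M_1^2}\,\min\bigg(\frac1{M_1M_2},\,\frac3{M_1^2+M_2^2}\bigg),\qquad C\le C_0\,\frac{M^2}{M_1M_2}.\label{i3}
\end{gather}

The function $G$ is concave and increasing in the distance along the circle, and vanishes at zero. It therefore satisfies the triangle inequality, so that
\begin{equation}
\Delta(u,v)-\Delta(u,u)=m^2\big[2G(u-v)+G(u)-G(v)+G(u-a)-G(v-a)\big]\ge0.
\end{equation}
This difference does not depend on $M_1$ or $M_2$. The integrand of Eq.~(\ref{bdef}) is the difference divided by $\Delta(u,u)\Delta(u,v)$, so it is non-negative and decreases with each mass. This proves Eq.~(\ref{i1}).

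For the other inequalities, we treat the two positions of the second photon separately, and set $\beta=a(1-a)m^2$. When both photons are on line 1, we write $|u-v|=az$, where $z\in[0,1]$ has density $2(1-z)$, and let $\zeta$ be the uniformly distributed position of the pair. When $v$ is on line 2, we write $u=a(1+\xi)/2$ and $v=a+(1-a)(1-\xi')/2$, with $\xi,\xi'$ uniform in $[-1,1]$. In these two cases, $\Delta$ becomes
\begin{equation}
\Delta_s=\omega-m^2a^2\nu-\beta(1-2z),\quad\nu=4(1-z)^2\zeta(1-\zeta),\qquad{\rm and}\qquad\Delta_\times=\omega-\beta\xi\xi'.
\end{equation}
Because $G''=2\delta-2$ on the circle, an integration by parts in $v$ turns the bracket in Eq.~(\ref{bdef}) into $G'(v-u)\,\partial_v\Delta/2\Delta^2$. Here $\partial_v\Delta/m^2$ equals $4u-2a+2\,{\rm sgn}(v-u)$ on line 1 and $4u-2a$ on line 2. Symmetrizing the first case in $u$ and $v$, we find
\begin{equation}
c_{12}=m^4\!\int\!da\,a^2\Big\langle\frac1{\Delta_s^2}\Big\rangle,\qquad
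b_{12}=m^4\!\int\!da\,a^2\Big\langle\frac{(1-2az)(1-az)}{\Delta_s^2}+(1-a)\frac{a\xi^2+(1-a)\xi\xi'}{\Delta_\times^2}\Big\rangle.
\end{equation}
Now $\beta/\omega\le a(1-a)\le1/4$, and so $\Delta_s\le5\omega/4$. In $c_{12}-b_{12}$, the terms with $\Delta_s$ give
\begin{equation}
\Big\langle\frac{az(3-2az)}{\Delta_s^2}\Big\rangle\ge\frac{16}{25}\,\frac{a(1-a/3)}{\omega^2}.
\end{equation}
For the remaining term, we have
\begin{equation}
\Big\langle\frac{\xi^2}{\Delta_\times^2}\Big\rangle=\Big\langle\frac{\xi^2}{\omega^2-\beta^2\xi^2}\Big\rangle\le\frac{16}{45\,\omega^2},\qquad
\Big\langle\frac{\xi\xi'}{\Delta_\times^2}\Big\rangle=\Big\langle\frac{2\omega\beta\xi^2\xi'^2}{(\omega^2-\beta^2\xi^2\xi'^2)^2}\Big\rangle\le\frac{512\,a}{2025\,\omega^2}.
\end{equation}
That term is therefore at most $0.61\,a(1-a)/\omega^2$. As $0.61<16/25$, Eq.~(\ref{i2}) follows.

To prove Eq.~(\ref{i3}), we expand $\Delta_s^{-2}$ in an absolutely convergent series:
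\begin{equation}
c_{12}=\sum_{j,l\ge0}\frac{(j+l+1)!}{j!\,l!}\,\big\langle\nu^j(1-2z)^l\big\rangle\,m^{2n}\int_0^1da\,\frac{a^{2n-l-2}(1-a)^l}{\omega^n},\qquad n=j+l+2.
\end{equation}
Every coefficient is non-negative, since $1-2z$ is odd about $z=1/2$ and the weight $(1-z)^{2j+1}$ is decreasing. By Euler's formula, the integral is proportional to $M_1^{-2n}\,{}_2F_1(n,l+1;2n;1-M_2^2/M_1^2)$. We exchange the first two arguments and apply Euler's formula again. The ratio of each term to its value at $M_1=M_2=M$ then becomes
\begin{equation}
\bigg(\frac M{M_1}\bigg)^{2j+2}\bigg\langle\bigg(\frac{M^2}\omega\bigg)^{l+1}\bigg\rangle_n\le\frac{M^4}{M_1^2}\Big\langle\frac1\omega\Big\rangle_n,
\end{equation}
where $\langle\cdots\rangle_n$ is an average over $a$ with density proportional to $[a(1-a)]^{n-1}$. Symmetrizing under $a\to1-a$ gives
\begin{equation}
\Big\langle\frac1\omega\Big\rangle_n=\bigg\langle\frac{M_1^2+M_2^2}{2\,[M_1^2M_2^2+a(1-a)(M_1^2-M_2^2)^2]}\bigg\rangle_n.
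\end{equation}
The integrand decreases with $a(1-a)$, while raising $n$ reweights the density by an increasing function of $a(1-a)$. The average thus decreases with $n$. At $n=1/2$, it equals $1/M_1M_2$. At $n=2$, it is at most $3/(M_1^2+M_2^2)$, because the square bracket is at least $a(1-a)(M_1^2+M_2^2)^2$. This proves the bound on $c_{12}$.

Lastly, expanding $\Delta_\times^{-2}$ expresses $c_\times$ as a positive combination of $\langle\omega^{-n}\rangle_n$ with $n=2,4,\ldots$. Each of these is at most $M^2/M_1M_2$ times its value at $M_1=M_2=M$. The same holds for $c_{12}$ and $c_{21}$, which gives the bound on $C$.

\subsection{Closed Forms}

At rest, the denominators of a box are linearly dependent, so that it reduces to triangles~\cite{BU}. Let $d=M_1^2-M_2^2$. With both photons on line 1, the denominators are $D_0=M_2^2-q^2$, $D_\pm=M_1^2-(q\pm p)^2$ and $D_1=M_1^2-(q+p-k_1)^2$. With one on each line, they are $D'_\pm=M_1^2-(q\pm k_1/2)^2$ and $D''_\pm=M_2^2-(q\pm k_2/2)^2$. In terms of these,
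\begin{equation}
\frac{c_{12}}{m^4}=\int\!\frac{d^4q}{i\pi^2}\frac2{D_0D_+D_-D_1},\qquad
\frac{b_{12}}{m^2}=\int\!\frac{d^4q}{i\pi^2}\bigg[\frac{D_1-2q_\perp^2}{D_0D_+D_-D_1}-\frac{q_\perp^2}{D'_+D'_-D''_+D''_-}\bigg].
\end{equation}
The linear relations are $2D_0-D_+-D_-=2(m^2-d)$ and $D'_++D'_--D''_+-D''_-=2d$. The resulting triangles with a photon vertex and both masses have Feynman denominator $\omega-\xi\beta$. We define $L_\pm=\ln(\omega\pm\beta)$ and $\Lambda=L_+-L_-$, along with
\begin{equation}
h_{12}=\int_0^1\frac{\Lambda\,da}{1-a},\qquad h_{21}=\int_0^1\frac{\Lambda\,da}a,\qquad I=\int_{-1}^1d\xi\,\ln(\omega-\xi\beta)=\frac{\omega\Lambda}\beta+L_++L_--2.
\end{equation}
The reduction then gives
\begin{equation}
c_{12}=\frac{m^2(f_1-h_{12})}{m^2-d},\qquad\frac{2c_\times}{m^2}=\frac{h_{21}-h_{12}}d=\int\frac{\Lambda\,da}\omega,\qquad\frac{b_{12}}{m^2}=\frac{t_1-U}{m^2-d}-\frac{U'}d,
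\label{cclosed}
\end{equation}
where $U=\int da\,(aI-L_-)$ and $U'=\frac12\int da\,(2a-1)I$. Since $\omega+\beta$ and $\omega-\beta$ have the same endpoints, $d\int\Lambda\,da=m^2\int(2a-1)(L_++L_-)\,da$. Using this, we find
\begin{equation}
m^2U=M_1^2h_{12}-m^2+\frac{m^2-d}2\int\Lambda\,da,\qquad2m^2U'=M_1^2h_{12}-M_2^2h_{21}-d\int\Lambda\,da,
\end{equation}
and hence
\begin{equation}
b_{12}=\frac{M_1^2}{m^2}\,c_{12}-\frac{M_1^2h_{12}-M_2^2h_{21}}{2d}.
\label{bclosed}
\end{equation}
For equal masses, $h_{12}=h$ and $\int\Lambda\,da=\kappa$, and we recover Eq.~(\ref{functions}).

We will also need a few elementary facts. The coefficients $2^{2n-1}/[n^2\binom{2n}n]$ of $x^{2n}$ in $f$ are decreasing and are at least $1/n^2$. It follows that $0\le t,\ell\le f$, and that $t$, $\ell$, $f/x$, $8f-3t$ and $4f-2\ell$ all increase with $x$. Taking $M_2\to\infty$ in Eqs.~(\ref{i3}) and~(\ref{cclosed}) also shows that $f\le3c_0/x^2$.

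\section{The Annihilation Diagrams}
\label{diagrams}

We write each helicity amplitude as $\mathcal M=(\alpha/\pi)\A$, and quote $\A$ for each class of diagrams up to an overall phase. For a real scalar, $\sigma v=\sum|\mathcal M|^2/64\pi m^2$, summed over the two helicity states. For a Majorana fermion, $\mathcal M$ refers to opposite initial spins, and the spin average supplies a further factor of $1/2$. Eq.~(\ref{main}) therefore follows from the triangle inequality once we show that each class obeys $|\A|\le K\Phi$.

\subsection{Resonant and Contact Diagrams}

For either type of dark matter, the $XX\phi_r$ vertex has magnitude $2m\eta_r$. From Eqs.~(\ref{traces})--(\ref{spintraces}), the loops of fermions and scalars give
\begin{equation}
\A_F=4Q^2\frac{M_1}m\big(\hat y\,f_1-t_1\,{\rm Re}\,\hat y\big),\qquad\A_S=Q^2\hat\mu\,t_1.
\end{equation}
As $0\le t_1\le f_1$, the first is at most $4Q^2|\hat y|f/x$. Equality holds for a pseudoscalar coupling with $M_1=M$, in which case we recover Eq.~(24) of Ref.~\cite{TYZ} at zero width. The second is largest at $M_1=M$.

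In a self-dual field, the vector propagator is $\G^s$ on its left-handed spinor index and is trivial on the other. The two ghosts together subtract one scalar loop. The vector loop thus contains $\Trp[(2\G^s-\G)E^2]$, and gives $\A_V=Q^2\hat\mu\,(8f_1-3t_1)$. The contact interaction gives $\A=Q^2\lambda_{ii}t_i/2$, in agreement with Refs.~\cite{Cline,BH}. Both are again largest at the smallest mass.

\subsection{Box Diagrams With a Charged Scalar}

For Majorana dark matter, we take line 1 to be the fermion, and define $w=|y_L|^2+|y_R|^2$ and $D=y_Ly_R^*$, so that $2|D|\le w$. The antisymmetrized initial spinors combine into $(\slashed p+m)\gamma_5$. Tracing this against the four blocks of Eq.~(\ref{blocks}) gives
\begin{align}
\mathcal M={}&-mM_1D\,\Trp[\G_1^sE\G_2E]+2mM_1D^*\,\Trp[\G_1E\G_2E]\nonumber\\
&-2m|y_L|^2\,\Trp[P^0\G_1E\G_2E]+2m|y_R|^2\,\Trp[\G_1P^0E\G_2E],
\end{align}
or
\begin{equation}
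\A=Q^2\Big\{w\,b_{12}+\frac{2M_1}m\big[c_{12}\,{\rm Re}\,D+i(c_{12}-B)\,{\rm Im}\,D\big]\Big\}.
\label{FS}
\end{equation}
Eqs.~(\ref{i1}) and~(\ref{i2}) imply $-c_{21}\le c_{12}-B\le c_{12}$, and Eq.~(\ref{i3}) implies that both $M_1c_{12}$ and $M_1c_{21}$ are at most $Mc_0$. We conclude that
\begin{equation}
|\A|\le Q^2w\,\Phi_{\rm box}(x),\qquad\Phi_{\rm box}=b_0+\frac{c_0}x=\frac{x^3}3+\frac{x^4}6+\frac{x^5}6+\cdots,\qquad\Phi_{\rm box}(1)\approx2.575,
\end{equation}
with equality for $y_L=y_R$ and $M_1=M_2=M$. No choice of mass splitting or phase can improve upon this configuration.

\subsection{Box Diagrams With a Charged Vector}

We now take line 2 to be a vector, and form $w$ and $D$ from $g_L$ and $g_R$. Contracting the vertices with $\sigma^\mu_{\alpha\dot\alpha}\bar\sigma_\mu^{\dot\beta\beta}=2\delta_\alpha^\beta\delta_{\dot\alpha}^{\dot\beta}$ gives
\begin{align}
\mathcal M={}&-4mM_1D\,\Trp[\G_1^sE\G_2^sE]+4mM_1D^*\,\Trp[\G_1E\G_2^sE]\nonumber\\
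&+2|g_L|^2\,\Trp[\G_2^sE\slashed\Pi\G_1E\slashed p]-2|g_R|^2\,\Trp[\slashed p\,\G_1\slashed\Pi E\G_2^sE].
\end{align}
In the last two traces, we move $\slashed\Pi$ past $E$ using $[\Pi_\mu,E]=p_\mu E$, and then past $\G_2^s$ using Eq.~(\ref{blocks}). They become $\pm2N(b_{21}+B-2c_{21})$, so that
\begin{equation}
\A=Q^2\Big\{2w\,(b_{12}+2b_{21}-2c_{21})-\frac{8M_1}m\big[(C-c_{21})\,{\rm Re}\,D+i(C+c_{21}-B)\,{\rm Im}\,D\big]\Big\}.
\label{FV}
\end{equation}
The first parenthesis lies between $-2c_0$ and $c_0$. The other two lie between zero and $C+c_{21}$, and $M_1(C+c_{21})\le M(C_0+c_0)$. This gives the entry in Table~\ref{tab}.

As a check, take $D$ to be real and insert Eqs.~(\ref{cclosed}) and~(\ref{bclosed}). Then Eqs.~(\ref{FS}) and~(\ref{FV}) reproduce the box terms of Eqs.~(7) and~(11) of Ref.~\cite{BU}, whose amplitude is $|\tilde{\A}|=|\A|/2m^2$.

\subsection{Box Diagrams for Scalar Dark Matter}

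The cubic scalar couplings give $\A=\sum Q^2|\mu_{ij}|^2B/2m^2$. Since $B\le2b_0$, with equality for degenerate masses, this establishes the $SS$ row.

For fermion loops, $\mathcal M=-\sum\Trp[\mathcal S_iY_{ij}E\mathcal S_jY_{ji}E]$, where $Y_{ij}=y_{ij}P_L+y_{ji}^*P_R$. The terms without mass insertions are simplified by $2\Pi^\mu E\Pi_\mu=\Pi^2E+E\Pi^2-m^2E$ and $\Pi^2\G_i=M_i^2\G_i-1$. We find
\begin{equation}
\A=\sum_{ij}Q^2\Big\{|y_{ij}|^2R+\frac{2M_iM_j}{m^2}\big[B\,{\rm Re}(y_{ij}y_{ji})-C\,y_{ij}y_{ji}\big]\Big\},\qquad R=\frac{M_i^2+M_j^2-m^2}{m^2}B-t_i-t_j.
\end{equation}
By Eqs.~(\ref{i2}) and~(\ref{i3}), the first term in $R$ lies between zero and $6c_0/x^2$. So does $t_i+t_j$, and hence $|R|\le6c_0/x^2$. Because $0\le B\le C$, the square bracket has modulus at most $C|y_{ij}y_{ji}|$. Using Eq.~(\ref{i3}) and $\sum Q^2|y_{ij}y_{ji}|\le K$, we obtain the $FF$ row.

Two degenerate fermions with $y_{12}=y_{21}\propto e^{i\pi/4}$ give $|\A|\ge2KC_0/x^2$. As $C_0\ge2c_0$, this row is within a factor of $5/2$ of the best possible.

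\subsection{Massless Fermions}

The closed forms can be continued to $M_1\to0$, where $f_1$ and $h_{12}$ grow only as $\ln^2M_1$. All terms with an explicit factor of $M_1$ then vanish, including the mediator diagrams, while $t_1\to-1$ and $h_{21}\to2\ell_2$. This leaves
\begin{equation}
b_{12}=-\ell_2,\qquad b_{12}+2b_{21}-2c_{21}=\ell_2-2f_2,\qquad R=2\ell_2-2t_2.
\end{equation}
(For the last case, see also Ref.~\cite{scalarDM}.) The first two expressions give the massless rows of Table~\ref{tab}. The third obeys $|R|\le2f\le6c_0/x^2$, and so is covered by the $FF$ row. This completes the proof of Eq.~(\ref{main}).

\section{Constraints From Unitarity}
\label{unitarity}

So far, the couplings have been arbitrary. We now require, as usual~\cite{LQT}, that the tree-level partial-wave matrices at high energy have no eigenvalue larger than $1/2$ in magnitude, with gauge couplings neglected. Such limits on Yukawa couplings are developed in Ref.~\cite{Allwicher}. Here we need a form that holds whatever other fields and couplings are present.

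We write the Yukawa interactions as $\frac12Y^r_{ij}\varphi_r\psi_i\psi_j+{\rm h.c.}$, in terms of all of the real scalars and Weyl fermions of the theory. The helicity-conserving amplitude for $\psi_i\varphi_r\to\psi_k\varphi_s$ is $-H\cos(\theta/2)-H'/\cos(\theta/2)$. The matrix $H_{ir,ks}=\sum_jY^r_{ij}Y^{s*}_{kj}$ arises from the $s$-channel, and $H'$ from the $u$-channel. The lowest partial waves are
\begin{equation}
a_{1/2}=-\frac{H+2H'}{32\pi},\qquad a_{3/2}=\frac{H'}{32\pi}.
\end{equation}
Eliminating $H'$ gives $\|H\|\le48\pi$, regardless of any cancellation between the two channels. The nonzero eigenvalues of $H$ are those of $\sum_rY^{r\dagger}Y^r$, whose $XX$ element is at least $\sum(|y_L|^2+|y_R|^2)$. The two $FS$ rows together thus satisfy
\begin{equation}
K\le48\pi Q_{\max}^2,
\end{equation}
independently of the number of species.

Next, the $J=0$ amplitude for $\psi\psi\to\psi\psi$ with all helicities equal proceeds only through the $s$-channel. It is given by $a_0=-\sum_rY^r_{ij}Y^{r*}_{kl}/16\pi$, with a factor of $1/\sqrt2$ for each identical pair. The $XX$ element gives $\sum_r\eta_r^2\le16\pi$. The largest eigenvalue gives $\sum_{i<j}|\sum_re_rY^r_{ij}|^2\le8\pi$ for any unit vector $e_r$. Applying the Cauchy-Schwarz inequality, the fermion loops attached to mediators obey
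\begin{equation}
\sum Q^2|\hat y|\le\frac{2\sqrt2\,\pi\sqrt{N_F}}\delta,\qquad N_F=\sum_FQ^4,\qquad\delta=\min_r\bigg|\frac{m_r^2}{4m^2}-1\bigg|.
\end{equation}

Consider, then, fermionic dark matter with massive loop particles, in a theory with no charged vectors in the loops and with $\hat\mu=0$ (as is the case if CP is conserved). Eq.~(\ref{main}) becomes a limit that contains no couplings:
\begin{equation}
\sigma v_{\gamma\gamma}\le\frac{\alpha^2}{\pi m^2}\bigg[6Q_{\max}^2\Phi_{\rm box}(x)+\frac{\sqrt{2N_F}}\delta\,\frac{\arcsin^2x}x\bigg]^2.
\label{free}
\end{equation}
The second term is absent if there is no $s$-channel mediator. If massless fermions are allowed, $\Phi_{\rm box}$ is replaced by the larger of $\Phi_{\rm box}$ and $\ell$.

For scalar dark matter, the $J=0$ limit above gives $K\le8\pi Q_{\max}^2$ for the $FF$ row. The amplitudes $a_0(XX\to S_iS_i^*)=-\lambda_{ii}/16\sqrt2\pi$ give $K\le4\sqrt2\pi\sqrt{N_S}$ for the contact row, where $N_S=\sum_SQ^4$. Cubic scalar couplings are not restricted by this argument, and must be kept as parameters.

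\section{Implications for Charged Particles and Colliders}
\label{masses}

To compare with Ref.~\cite{BH}, we take $m=130$ GeV and $\sigma v_{\gamma\gamma}=2\times10^{-27}$ cm$^3$/s. For fermionic dark matter, Eq.~(\ref{main}) then requires $\sum K\Phi\ge10.39$.

Consider first the $FS$ boxes. For a single pair of unit charge with $y_L=y_R=g$, the largest possible cross section is $4.9\times10^{-28}\,g^4$ cm$^3$/s, to be compared with the earlier estimate of $6.4\times10^{-28}\,g^4$ cm$^3$/s. The required coupling rises quickly with mass. For $M=130$, 150 and 200 GeV, any collection of such boxes must have $K\gtrsim4.0$, 17 and 64, respectively. For a single pair, this corresponds to $g\gtrsim1.4$, 2.9 and 5.7.

Without a mediator, Eq.~(\ref{free}) reads
\begin{equation}
\sigma v_{\gamma\gamma}\le\frac{36\,\alpha^2Q_{\max}^4}{\pi m^2}\,\Phi_{\rm box}^2\approx4.2\times10^{-25}\,{\rm cm^3/s}\times Q_{\max}^4\bigg(\frac{130\,{\rm GeV}}m\bigg)^2\Phi_{\rm box}^2.
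\end{equation}
For $Q_{\max}\le1$, the line requires $\Phi_{\rm box}\ge0.0688$, and therefore
\begin{equation}
M<251\ {\rm GeV}.
\end{equation}
Ref.~\cite{BH} suggested adding species or colors in order to ease the need for large couplings. This does lower the individual couplings, but it cannot move the lightest charged particle above this mass. Unless that particle is the top quark, it is a new state that can be pair produced at a lepton collider with $\sqrt s$ slightly above 500 GeV.

The other cases follow in the same way, again for $Q_{\max}\le1$. If massless fermions appear in the boxes, one of the heavy particles must lie below 496 GeV. With massive loops, mediators and $N_F=1$, the limit is $M\lesssim500$ GeV for $\delta=1$, and $M\lesssim4.5$ TeV for $\delta=0.1$. Scalar dark matter with only contact interactions and $N_S=1$ requires $M<155$ GeV. The limits apply equally to other line energies. For example, a 1 TeV line with $\sigma v=10^{-28}$ cm$^3$/s from massive $FS$ boxes would imply $M<1.7$ TeV.

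\section{Summary and Conclusions}

In this article, we have derived an upper limit on the one-loop annihilation cross section to $\gamma\gamma$ which holds for an arbitrary spectrum of heavy charged particles and for arbitrary complex couplings. For fermionic dark matter, it covers every class of diagram in a renormalizable theory, and it is optimal for each class of scalar and fermion loops. When combined with unitarity, it converts the brightness of a line into an upper limit on the mass of a charged particle. For box diagrams with fermions and scalars, this limit depends on neither the couplings nor the number of species.

These are statements about the one-loop amplitude. Higher orders may be sizable near the unitarity limit, and Coulomb effects must be resummed if $(M-m)/m\lesssim\alpha^2Q^4$. We have not shown that the unitarity limits on $K$ are optimal. Massive loop particles lighter than the dark matter fall outside of our assumptions, and are instead constrained by the continuum that they produce~\cite{AACK,Asano}. Lastly, the mass limit disappears for a mediator exactly on resonance, and does not apply to photons from the decays of intermediate states~\cite{cascade}.

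\end{document}
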